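\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pb}[1]{\textsc{#1}}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Kronecker coefficients in binary\\ and\\ a quantum form of Mulmuley's positivity hypothesis}
\author{Claude}
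\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that computing the Kronecker coefficients is in $\cc{\#BQP}$, and that deciding their positivity is in $\cc{QMA}$, when the partitions are written in binary. This is the measure of size used in Geometric Complexity Theory. For this measure the best upper bound was $\cc{GapP}$, and quantum bounds were known only for unary input. The result still holds when only the Frobenius coordinates of the partitions are given, so that the diagrams may have exponentially many rows and columns. It also holds for the multiplicities of any compact connected Lie group in the symmetric powers of a representation.

The proof relies on a test for highest weight vectors whose reliability does not depend on the weight.
\end{abstract}

\section{Introduction}

The \emph{Kronecker coefficient} $g_{\mu,\nu}^{\lambda}$ is the multiplicity of an irreducible representation of the symmetric group $\Sg_n$ in the tensor product of two others. Finding a family of objects that it counts is one of the oldest open problems of algebraic combinatorics \cite[Problem 10]{Stanley}. Complexity theory makes the question precise by asking whether the first problem below is in $\cc{\#P}$, and whether the second is in $\cc{NP}$.
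\begin{itemize}
\item[] \pb{Kron}: \emph{On input three partitions $\lambda,\mu,\nu$, output $g_{\mu,\nu}^{\lambda}$.}
\item[] \pb{ZeroKron}: \emph{On the same input, accept if and only if $g_{\mu,\nu}^{\lambda}>0$.}
\end{itemize}
As in \cite{BOR,BI,GCT6}, the parts of the partitions are written in binary. The weight $n$ may therefore be exponential in the size of the input.

For the Littlewood--Richardson coefficients, the first problem is $\cc{\#P}$--complete \cite{Narayanan} and the second is in $\cc{P}$, thanks to the saturation theorem \cite{KT}. Mulmuley \cite{GCT6} proposed to obtain the same picture for the Kronecker coefficients from a saturation hypothesis {\bf SH} and a positivity hypothesis {\bf PH1}. Briand, Orellana and Rosas \cite{BOR} disproved {\bf SH} in its original form, and Ikenmeyer, Mulmuley and Walter \cite{IMW} showed that \pb{ZeroKron} is $\cc{NP}$--hard. The main consequence of {\bf PH1}, that \pb{Kron} is in $\cc{\#P}$, is still undecided. There are positive results for special shapes, for instance when all three lengths are bounded \cite{CDW} or when one partition has two rows \cite{TworRow}. In general, the best upper bound has remained that of B\"urgisser and Ikenmeyer \cite{BI}: \pb{Kron} is in $\cc{GapP}$, that is, it is a difference of two $\cc{\#P}$ functions. Such a formula does not even show that the coefficients are nonnegative.

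The class $\cc{\#P}$ has a quantum analogue $\cc{\#BQP}$, where one takes the dimension of an efficiently recognizable subspace instead of the cardinality of an efficiently recognizable set. For partitions written in \emph{unary}, Bravyi, Chowdhury, Gosset, Havl\'\i\v{c}ek and Zhu \cite{BCGHZ} proved that \pb{ZeroKron} is in $\cc{QMA}$, and Ikenmeyer and Subramanian \cite{IS} proved that \pb{Kron} is in $\cc{\#BQP}$. Christandl, Harrow, Panova, Posta and Walter \cite{CHPPW} extended this to plethysm and to branching for products of general linear groups. These verifiers manipulate permutations of $n$ letters or tensors with $n$ factors, so their size is exponential in the bitlength. It thus remained possible that \pb{ZeroKron} is as hard as deciding the nonvanishing of an arbitrary $\cc{GapP}$ function. This does happen for the characters of $\Sg_n$, and it is how Ikenmeyer, Pak and Panova \cite{IPP} ruled out a $\cc{\#P}$ formula for their squares, unless the polynomial hierarchy collapses.

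Our main result is that \emph{\pb{Kron} is in $\cc{\#BQP}$ and \pb{ZeroKron} is in $\cc{QMA}$, with respect to the bitlength} (Theorem~\ref{thm:main}). We prove it in two stronger forms. Theorem~\ref{thm:groups} covers all compact connected groups, and Theorem~\ref{thm:frob} covers partitions given by their Frobenius coordinates. We do not settle whether \pb{Kron} is in $\cc{\#P}$. We do show that a negative answer would separate $\cc{\#P}$ from $\cc{\#BQP}$, and that the method of \cite{IPP} can apply only if an unexpected collapse occurs (Corollary~\ref{cor:barrier}).

A multiplicity is the dimension of the common kernel of the raising operators. With binary input these operators have exponentially large norm, so their kernel cannot be tested directly. We show that it suffices to test each positive root separately, with a loss that does not depend on the weight (Lemma~\ref{lem:gap}). This comes from the extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}, whose factors turn out to be contractions. We then write each test as an average of Euclidean motions acting on functions, and a circuit performs these motions on a grid.

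The idea of simulating a large spin by rotating a sampled function goes back to Zalka \cite{Zalka}. Iyer, Jain, Jordan and Somma \cite{IJJS} have implemented large symmetric powers of the defining representation of $SU(n)$ by means of oscillators and a quantum Hermite transform. We use oscillators too, but need no such transform.

Section~\ref{sec:prelim} contains the definitions and the statements. Theorems~\ref{thm:main} and~\ref{thm:groups} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:frob} in Section~\ref{sec:frob}. Section~\ref{sec:complexity} treats other structural constants, among them the reduced Kronecker coefficients, and draws the consequences for hardness.

\section{Preliminaries and Main Result}\label{sec:prelim}

\subsection{Preliminaries on Kronecker coefficients}

Let $\lambda$ be a partition. We write $|\lambda|$ for its weight, $\ell(\lambda)$ for its length and $\lambda'$ for its conjugate. Its \emph{Durfee size} is the largest $a$ with $\lambda_a\ge a$. Its \emph{Frobenius coordinates} are the numbers $\lambda_i-i$ and $\lambda'_i-i$ for $i\le a$. They determine $\lambda$ and can be computed in polynomial time from its parts. Their bitlength can be exponentially smaller than that of the list of parts.

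Let $V_\lambda(\CC^a)$ be the irreducible representation of $U(a)$ with highest weight $\lambda$. Schur--Weyl duality gives
\begin{equation}\label{eq:sym}
\Sym^n(\CC^a\otimes\CC^b\otimes\CC^c)\cong\bigoplus_{\lambda,\mu,\nu} g_{\mu,\nu}^{\lambda}\;V_\lambda(\CC^a)\otimes V_\mu(\CC^b)\otimes V_\nu(\CC^c),
\end{equation}
where $\lambda,\mu,\nu$ have weight $n$ and lengths at most $a,b,c$.

\subsection{Compact groups}

Let $K$ be a compact connected Lie group with maximal torus $T=(\RR/2\pi\ZZ)^r$ and set of positive roots $\Phi^+$. Each $\alpha\in\Phi^+$ comes with a coroot $\alpha^\vee$ and a homomorphism $SU(2)\to K$, the \emph{root subgroup}. In a unitary representation of $K$ we write $E_\alpha$ for the corresponding raising operator. Then $E_\alpha$, $H_\alpha=[E_\alpha,E_\alpha^*]$ and $E_\alpha^*$ satisfy the standard relations of $\mathfrak{sl}_2$. For $\lambda$ dominant, the multiplicity of the irreducible representation $V_\lambda(K)$ is the dimension of the space of \emph{highest weight vectors} of weight $\lambda$. These are the vectors of weight $\lambda$ killed by all the $E_\alpha$.

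A unitary representation $W=\CC^M$ of $K$ is \emph{given explicitly} if the standard basis consists of weight vectors and the input lists their weights, the coroots, and the matrices of the $E_\alpha$, with entries of the form $\pm\sqrt{x}$, $x$ rational. Any representation can be written in this way, by orthonormalizing a rational weight basis. Note that $M$ and $|\Phi^+|$ are bounded by the size of the input.

\subsection{The class $\cc{\#BQP}$}

A \emph{verifier} is a quantum circuit, constructed from the input in polynomial time, that acts on a witness register and on ancillas, and then accepts or rejects. It accepts a unit vector $f$ with probability $\langle f,\mathbf{A}f\rangle$, for some operator $0\le \mathbf{A}\le 1$.

A function $g$ is in $\cc{\#BQP}$ \cite{BFS} if there are a verifier and thresholds $\tau_0<\tau_1$, computable in polynomial time and with $1/(\tau_1-\tau_0)$ polynomially bounded, such that $g$ eigenvalues of $\mathbf{A}$ are at least $\tau_1$ and all the others are at most $\tau_0$. Eigenvalues are counted with multiplicity. The thresholds can be moved exponentially close to $0$ and $1$ without changing the witness register \cite{MW}. One has $\cc{\#P}\subseteq\cc{\#BQP}$. If $g\in\cc{\#BQP}$, then deciding $g>0$ is in $\cc{QMA}$.

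\subsection{Statements}

\begin{theorem}\label{thm:main}
With the parts of the partitions written in binary, \pb{Kron} is in $\cc{\#BQP}$ and \pb{ZeroKron} is in $\cc{QMA}$.
\end{theorem}

By \eqref{eq:sym}, this is the case $K=U(a)\times U(b)\times U(c)$ of the next theorem, with $a,b,c$ the lengths of the partitions.

\begin{theorem}\label{thm:groups}
Let the input consist of an explicitly given representation $W$ of a compact connected Lie group $K$, an integer $N$ and a dominant weight $\lambda$, the last two in binary. The multiplicity of $V_\lambda(K)$ in $\Sym^N W$ is in $\cc{\#BQP}$.
\end{theorem}

Theorem~\ref{thm:main} allows long rows. Long columns can be allowed at the same time.

\begin{theorem}\label{thm:frob}
The function $g_{\mu,\nu}^{\lambda}$ is in $\cc{\#BQP}$ when $\lambda,\mu,\nu$ are given by their Frobenius coordinates in binary. If they have weight $n\ge2$ and Durfee sizes $a,b,c$, the witness has $O(abc\log n)$ qubits.
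\end{theorem}

\section{Proof of Theorem~\ref{thm:groups}}\label{sec:proof}

\subsection{Testing one root at a time}

The proof rests on the following lemma. What matters is that neither $V$ nor $\lambda$ enters the bound.

\begin{lemma}\label{lem:gap}
Let $V$ be a finite--dimensional unitary representation of $K$, and $V^\lambda$ its weight space for a dominant weight $\lambda$. Let $P$ be the orthogonal projection of $V^\lambda$ onto its highest weight vectors, and $P_\alpha$ the orthogonal projection onto $V^\lambda\cap\ker E_\alpha$. Then
\[
\|v-Pv\|\le\sum_{\alpha\in\Phi^+}\|v-P_\alpha v\|\qquad\text{for all }v\in V^\lambda .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be half the sum of the positive roots, and write $(x)_i=x(x+1)\cdots(x+i-1)$. For $\alpha\in\Phi^+$ consider the integers $m=\langle\lambda,\alpha^\vee\rangle\ge0$ and $t=\langle\rho,\alpha^\vee\rangle\ge1$, and the operator on $V^\lambda$
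\[
C_\alpha=\sum_{i\ge0}\frac{(-1)^i}{i!\,(m+t+1)_i}\,(E_\alpha^*)^iE_\alpha^i .
\]
We use the product formula for the extremal projector (\cite{AST}; see also \cite[Section 9.1]{Molev}):
\begin{quote}
\emph{If $\alpha_1,\dots,\alpha_s$ is a normal (convex) ordering of $\Phi^+$, then $C_{\alpha_1}\cdots C_{\alpha_s}$ maps $V^\lambda$ into the space of highest weight vectors.}
\end{quote}

Let us diagonalize $C_\alpha$. The space $V^\lambda$ is the orthogonal sum of its subspaces $V^\lambda_p$, $p\ge0$, where $V^\lambda_p$ lies in the isotypic component of highest weight $m+2p$ for the root subgroup of $\alpha$. The range of $P_\alpha$ is $V^\lambda_0$. On $V^\lambda_p$ the operator $(E_\alpha^*)^iE_\alpha^i$ is the scalar
\[
\prod_{j=0}^{i-1}(p-j)(m+p+j+1)=(-1)^i(-p)_i\,(m+p+1)_i .
\]
By the Chu--Vandermonde identity, $C_\alpha$ acts on $V^\lambda_p$ as
\[
\sum_{i=0}^p\frac{(-p)_i\,(m+p+1)_i}{i!\,(m+t+1)_i}=\frac{(t-p)_p}{(m+t+1)_p}=\prod_{j=1}^p\frac{t-j}{m+t+j}.
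\]
This number is $1$ for $p=0$, lies in $(0,1)$ for $0<p<t$, and is $0$ for $p\ge t$. Therefore $\|C_\alpha\|\le1$ and $\|v-C_\alpha v\|\le\|v-P_\alpha v\|$. Since $Pv$ is the highest weight vector nearest to $v$,
\[
\|v-Pv\|\le\|v-C_{\alpha_1}\cdots C_{\alpha_s}v\|
\le\sum_{i=1}^s\|C_{\alpha_1}\cdots C_{\alpha_{i-1}}(v-C_{\alpha_i}v)\|
\le\sum_{i=1}^s\|v-P_{\alpha_i}v\|. \qedhere
\]
\end{proof}

\begin{remark}
The simple roots alone would not do. Take the representation of $SU(3)$ with highest weight $p\rho$ and highest weight vector $v$. The vectors $E_1^*E_2^*v$ and $E_2^*E_1^*v$ span a weight space with no nonzero highest weight vector. The cosine of their angle is $p/(p+1)$. Their orthogonal lines in this weight space are the kernels of $E_1$ and $E_2$, which thus nearly coincide when $p$ is large.
\end{remark}

\subsection{The tests as averages of motions}\label{subsec:motions}

Identify $\CC^M$ with the row vectors of $\RR^D$, $D=2M$. A \emph{motion} is a unitary operator on $L^2(\CC^M)$ of the form
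\[
(Uf)(x)=e^{i(y\cdot x+y_0)}\,f(xA+w),\qquad A\in SO(D),\quad w,y\in\RR^D,\quad y_0\in\RR .
\]
For use in Section~\ref{sec:frob} we allow $k$ additional qubits. In the proof of Theorem~\ref{thm:groups}, $k=0$.

Consider a family $U(\xi)\otimes Y(\xi)$, $\xi\in(0,1)^d$, depending on the input, where $U(\xi)$ is a motion and $Y(\xi)$ is a unitary on $k$ qubits. We call it \emph{tame} if $M,k,d$ are polynomially bounded and the following holds on every cube $[2^{-q},1-2^{-q}]^d$.
\begin{itemize}
\item The parameters $A,w,y,y_0$ and the operator $Y$ are bounded and Lipschitz in $\xi$, with constants whose logarithms are polynomial in $q$ and the input size.
\item At a dyadic point $\xi$, these parameters and a circuit for the controlled $Y(\xi)$ can be computed within $2^{-q}$, in time polynomial in $q$, the input size and the bitlength of $\xi$.
\end{itemize}
An operator is \emph{admissible} if it is given as a sum of polynomially many terms
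\begin{equation}\label{eq:adm}
H=\sum_s c_s\int U_s(\xi)\otimes Y_s(\xi)\,d\xi ,
\end{equation}
where the families are tame, uniformly in $s$, the $c_s$ are positive rationals computable in polynomial time, and the \emph{mass} $\Lambda=\sum_s c_s$ is polynomially bounded. Signs and phases can be absorbed in the motions. Note that $\|H\|\le\Lambda$.

We identify a polynomial $F\in\CC[z_1,\dots,z_M]$ with the function $F(z)e^{-|z|^2/2}\in L^2(\CC^M)$. Let $\cF_{\le N}$ be the space of polynomials of degree at most $N$, and $\cF$ the closure of the space of all polynomials. This is Bargmann's space \cite{Bargmann}. The group $U(M)$ acts on $L^2(\CC^M)$ by the motions $(R_uf)(z)=f(zu)$, which preserve $\cF$. In this way $K$ acts on $L^2(\CC^M)$, and the homogeneous polynomials of degree $N$ form the representation $\Sym^NW$.

Given a dominant weight $\lambda$, we introduce three kinds of orthogonal projections of $L^2(\CC^M)$.
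\begin{itemize}
\item $Q_0$ projects onto the functions of weight $\lambda$ for $T$.
\item $Q_j$, for $1\le j\le M$, projects onto the functions $f$ such that $e^{|z_j|^2/2}f$ is holomorphic in $z_j$.
\item $Q_\alpha$, for $\alpha\in\Phi^+$, projects onto the highest weight vectors of weight $\langle\lambda,\alpha^\vee\rangle$ for the root subgroup of $\alpha$.
\end{itemize}
The projections $Q_0,Q_1,\dots,Q_M$ commute. Their product $Q$ is the projection onto the weight space $\cF^\lambda$. Each $Q_\alpha$ commutes with $Q$, because $\cF$ is stable under $K$ and the range of $Q_\alpha$ is stable under $T$. On $\cF^\lambda$ the projection $Q_\alpha$ agrees with the $P_\alpha$ of Lemma~\ref{lem:gap}.

\begin{lemma}\label{lem:avg}
The operators $Q_0$, $Q_j$ and $Q_\alpha$ are admissible, with mass at most $2$.
\end{lemma}

\begin{proof}
The operator $Q_0$ is the average over $t\in T$ of $e^{-i\langle\lambda,t\rangle}R_t$. Take $t=2\pi\xi$.

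In one variable, the projection onto $\cF$ has the kernel $\pi^{-1}\exp(z\bar\zeta-|z|^2/2-|\zeta|^2/2)$ \cite{Bargmann}. Setting $\zeta=z-w$ gives
\[
(Q_jf)(z)=2\int_{\CC}e^{-i\im(z_j\bar w)}\,f(z-we_j)\;\frac{e^{-|w|^2/2}}{2\pi}\,d^2w .
\]
So $Q_j$ is twice a Gaussian average of motions. Take $w=\sqrt{-2\log\xi_1}\;e^{2\pi i\xi_2}$.

Now fix $\alpha$ and put $m=\langle\lambda,\alpha^\vee\rangle$. For $h\in SU(2)$ let $u(h)\in U(M)$ be its action on $W$ through the root subgroup. In $\Sym^m\CC^2$ the diagonal matrix coefficient of the highest weight vector is $h_{11}^m$. By Schur orthogonality,
\[
Q_\alpha=(m+1)\int_{SU(2)}\overline{h_{11}}^{\,m}\,R_{u(h)}\,dh .
\]
In Euler angles, $h_{11}=e^{i(\psi+\psi')}\cos\chi$ and $u(h)=e^{i\psi H_\alpha}e^{\chi(E_\alpha-E_\alpha^*)}e^{i\psi'H_\alpha}$. Under Haar measure the angles are independent, $\psi,\psi'$ are uniform in $[0,2\pi)$, and $\cos^2\chi$ is uniform in $[0,1]$. Substitute $\psi=2\pi\xi_1$, $\psi'=2\pi\xi_2$ and $\cos\chi=\xi_3^{1/(m+2)}$. Then $\cos^m\chi\;d(\cos^2\chi)=\frac{2}{m+2}\,d\xi_3$, so
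\[
Q_\alpha=\frac{2(m+1)}{m+2}\int_{(0,1)^3}e^{-im(\psi+\psi')}\,R_{u(h)}\,d\xi .
\]

All these families are given by elementary functions of $\xi$ and of the integers of the input, and by exponentials of matrices of norm $O(M)$. Hence they are tame.
\end{proof}

\subsection{From motions to circuits}

\begin{proposition}\label{prop:circuit}
Let $g$ be a function of the input. Suppose that to each input we attach an admissible self--adjoint operator $H$ of mass $\Lambda$, an integer $N$ and a rational $\gamma>0$. Assume that $N$ and $\gamma$ are computable in polynomial time and that $1/\gamma$ is polynomially bounded. Assume also that there is a subspace $\cK\subseteq\cF_{\le N}\otimes(\CC^2)^{\otimes k}$ of dimension $g$ with
\[
\langle f,Hf\rangle\le\gamma\|f\|^2\ \text{ on }\cK,\qquad\qquad
\langle f,Hf\rangle\ge2\gamma\|f\|^2\ \text{ on }\cK^\perp,
\]
where $\cK^\perp$ is taken in $L^2(\CC^M)\otimes(\CC^2)^{\otimes k}$. Then $g\in\cc{\#BQP}$, with a witness of $k+O\big(M\log((N+M)\Lambda/\gamma)\big)$ qubits.
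\end{proposition}

\begin{proof}
\emph{Step 1: the witness space.} Let $p$ be the least positive integer such that $\delta=2^{-p}$ satisfies
\[
\varepsilon:=\delta\sqrt{2(N+M)}\le\frac{\gamma}{16\Lambda}.
\]
Cut $\RR^D$ into cubes of side $\delta$, called \emph{cells}, and let $\Omega=[-1/\delta,1/\delta)^D$. Let $\cS$ be the space of functions, with values in $(\CC^2)^{\otimes k}$, that are constant on cells and vanish outside $\Omega$. It is the state space of $k+D(2p+1)$ qubits, and it will be the witness space. Let $\Pi$ be the orthogonal projection onto $\cS$.

A holomorphic polynomial is harmonic. It follows that a homogeneous element of $\cF$ of degree $j$ is an eigenfunction of $-\Delta+|x|^2$ with eigenvalue $2(j+M)$. So a unit vector $f\in\cK$ satisfies $\|\nabla f\|^2+\||x|f\|^2\le2(N+M)$. Apply the Poincar\'e inequality on each cell of $\Omega$, and the bound $\delta|x|\ge1$ outside $\Omega$. This gives
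\[
\|f-\Pi f\|^2\le\delta^2\|\nabla f\|^2+\delta^2\||x|f\|^2\le\varepsilon^2 .
\]
Since $\varepsilon<1$, the space $\Pi\cK$ has dimension $g$. The unit vector $\Pi f/\|\Pi f\|$ is within $2\varepsilon$ of $f$, so the Rayleigh quotient of $H$ on $\Pi\cK$ is at most $\gamma+4\varepsilon\Lambda\le 5\gamma/4$. On $\cS\cap\cK^\perp$, which has codimension at most $g$ in $\cS$, it is at least $2\gamma$. By the min--max principle,
\begin{equation}\label{eq:spec}
\text{on $\cS$, the operator $\Pi H\Pi$ has $g$ eigenvalues $\le 5\gamma/4$, and the others are $\ge2\gamma$.}
\end{equation}

\emph{Step 2: perturbing a motion.} Let $Uf=\theta\cdot(f\circ\varphi)$ and $U'f=\theta'\cdot(f\circ\varphi')$, where $|\theta|=|\theta'|=1$ and $\varphi,\varphi'$ are measure--preserving bijections of $\RR^D$. Suppose that $|\theta-\theta'|\le\eta$ and $|\varphi-\varphi'|\le\eta$ on $\Omega$. We claim that
\begin{equation}\label{eq:perturb}
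\|\Pi(U-U')\Pi\|\le\eta+2\sqrt{2D\eta/\delta}.
\end{equation}
The change of phase accounts for the term $\eta$. Let $B$ be the set of points within distance $\eta$ of the boundary of their cell. It fills a fraction at most $2D\eta/\delta$ of each cell, so $\|f1_B\|\le\sqrt{2D\eta/\delta}\,\|f\|$ for $f\in\cS$. If $x\in\Omega$ and $f(\varphi(x))\ne f(\varphi'(x))$, then $\varphi(x)$ and $\varphi'(x)$ lie in different cells, hence both lie in $B$. Therefore
\[
\|(f\circ\varphi-f\circ\varphi')1_\Omega\|\le\|(f1_B)\circ\varphi\|+\|(f1_B)\circ\varphi'\|=2\|f1_B\|,
\]
which proves \eqref{eq:perturb}. The right side of \eqref{eq:perturb} can be made smaller than any given inverse polynomial, with $\log(1/\eta)$ polynomially bounded.

\emph{Step 3: rounding a motion.} Let $U$ be a motion, with $\varphi(x)=xA+w$ and phase $\theta$. Assume that its parameters are at most exponentially large and are known to any polynomial number of bits. Subdivide the cells into \emph{small cubes} of dyadic side $\delta'$, indexed by $\mathbf n\in\ZZ^D$.

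Givens elimination, which is backward stable \cite[Chapter 5]{GVL}, approximates $A$ to any polynomial number of bits by a product of at most $D^2/2$ rotations in coordinate planes. Splitting each of them in two, we may assume that their angles $\omega$ satisfy $|\omega|\le\pi/2$. Such a rotation is the product of three shears $x_i\mapsto x_i+\sigma x_j$, with slopes $-\tan(\omega/2)$, $\sin\omega$ and $-\tan(\omega/2)$, all in $[-1,1]$.

Replace each shear by the permutation $n_i\mapsto n_i+\lfloor\sigma'n_j\rfloor$ of $\ZZ^D$, where $\sigma'$ is a dyadic approximation of $\sigma$. Replace $w$ by a nearby point of $\delta'\ZZ^D$. We obtain a measure--preserving bijection $\varphi'$ of $\RR^D$ that translates each small cube onto a small cube. With polynomially many bits of precision, each rotation is reproduced within $O(\delta')$ along the trajectories that start in $\Omega$. Exact rotations do not magnify earlier errors, so $|\varphi-\varphi'|=O(D^2\delta')$ on $\Omega$. On each small cube, let $\theta'$ be the value of $\theta$ at a corner, with its argument rounded. The hypotheses of Step 2 then hold with $\log(1/\delta')$ polynomially bounded.

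The adjoint of the resulting operator $U'$ acts on the basis of small cubes by
\[
|\mathbf n\rangle\longmapsto\overline{\theta'(\mathbf n)}\;|\varphi'(\mathbf n)\rangle .
\]
This requires only phase gates and reversible additions. We perform the additions modulo a power of two, large enough that no overflow occurs for the small cubes of $\Omega$. So the circuit has polynomial size.

\emph{Step 4: the verifier.} On a witness $f\in\cS$, the verifier proceeds as follows.
\begin{enumerate}
\item It appends to each coordinate low--order qubits in the state $(|0\rangle+|1\rangle)/\sqrt2$. This expresses the same function $f$ in the basis of small cubes.
\item It draws an index $s$ of \eqref{eq:adm} with probability $c_s/\Lambda$, and polynomially many bits of a uniform $\xi\in(0,1)^d$.
\item It rounds $U_s(\xi)$ as in Step 3 and applies $X=(U'\otimes Y_s(\xi))^*$, controlled by a qubit in the state $(|0\rangle+|1\rangle)/\sqrt2$. If $\xi$ is outside $[2^{-q},1-2^{-q}]^d$, it takes $X=1$ instead.
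\item It accepts if the control qubit is found in the state $(|0\rangle-|1\rangle)/\sqrt2$.
\end{enumerate}
For given $X$ it accepts with probability $(1-\re\langle f,Xf\rangle)/2$. The exceptional values of $\xi$ have probability at most $2d\,2^{-q}$. For the other values, tameness and \eqref{eq:perturb} control both the truncation of $\xi$ and the rounding. Hence, with polynomially many bits in the sampling, the arithmetic and the gates,
\[
\Big\|\mathbf A-\tfrac12\big(1-\Pi H\Pi/\Lambda\big)\Big\|\le\frac{\gamma}{8\Lambda}\qquad\text{on }\cS .
\]
By \eqref{eq:spec}, $g$ eigenvalues of $\mathbf A$ are at least $\frac12-\frac{6\gamma}{8\Lambda}$, and the others are at most $\frac12-\frac{7\gamma}{8\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Replace $K$ by $K\times U(1)$, where $U(1)$ acts on $W$ by scalars, and replace $\lambda$ by $(\lambda,N)$. Then $\cF^\lambda$ is a weight space of $\Sym^NW$. Let $\cK\subseteq\cF^\lambda$ be the space of highest weight vectors. Its dimension is the required multiplicity. By Lemma~\ref{lem:avg}, the operator
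\begin{equation}\label{eq:H}
H=\sum_{j=0}^M(1-Q_j)+\sum_{\alpha\in\Phi^+}(1-Q_\alpha)
\end{equation}
is admissible. It vanishes on $\cK$.

Let $f\in\cK^\perp$. Since $Q_0,\dots,Q_M$ commute, $\|f-Qf\|^2\le\sum_{j}\|(1-Q_j)f\|^2$. The vector $Qf$ lies in $\cF^\lambda$ and is orthogonal to $\cK$. By Lemma~\ref{lem:gap}, and because $Q$ commutes with $Q_\alpha$,
\[
\|Qf\|^2\le\Big(\sum_\alpha\|(1-Q_\alpha)Qf\|\Big)^2\le|\Phi^+|\sum_\alpha\|(1-Q_\alpha)f\|^2 .
\]
Adding the two bounds gives $\|f\|^2\le(|\Phi^+|+1)\langle f,Hf\rangle$. Proposition~\ref{prop:circuit} applies with $\gamma=1/(2|\Phi^+|+2)$.
\end{proof}

\section{Kronecker coefficients from Frobenius coordinates}\label{sec:frob}

We now prove Theorem~\ref{thm:frob}. The lengths may be exponential, so \eqref{eq:sym} is no longer usable. We replace it by its analogue for superspaces, in which a long column costs one odd dimension.

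\subsection{The odd raising operators}

Let $a,b,c$ be the Durfee sizes of $\lambda,\mu,\nu$. The superspace $W=\CC^{a|a}\otimes\CC^{b|b}\otimes\CC^{c|c}$ has dimension $(M|M)$, where $M=4abc$. Its symmetric algebra is
\[
\Sym W=\CC[z_1,\dots,z_M]\otimes\textstyle\bigwedge(\vartheta_1,\dots,\vartheta_M)\ \subseteq\ L^2(\CC^M)\otimes(\CC^2)^{\otimes M},
\]
where the monomials in the $\vartheta_j$ are orthonormal. On $\Sym W$, the adjoint of multiplication by a generator is differentiation with respect to it.

Order the basis of $\CC^{a|a}$ as $1,\dots,a,\bar1,\dots,\bar a$, with the odd vectors barred. A matrix unit $E_{pq}$ of $\mathfrak{gl}(a|a)$ acts on $\Sym W$ as a sum of $4bc$ terms $\pm x\,\partial/\partial x'$, where the generators $x$ and $x'$ have first index $p$ and $q$ and agree in the other two. One has $E_{pq}^*=E_{qp}$. We call $E_{pq}$ \emph{raising} if $p$ precedes $q$. The same conventions apply to the other two factors. The even raising operators are the $E_\alpha$ of the group $K=U(a)^2\times U(b)^2\times U(c)^2$.

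We use Schur--Weyl duality for superspaces \cite{BR,Sergeev}. It says that $(\CC^{a|a})^{\otimes n}=\bigoplus_\pi V_\pi(\CC^{a|a})\otimes V_\pi(\Sg_n)$, over the partitions $\pi$ of $n$ with $\pi_{a+1}\le a$. The modules $V_\pi(\CC^{a|a})$ are irreducible, with the pairwise distinct highest weights
\[
\big(\pi_1,\dots,\pi_a\;\big|\;\max(\pi'_1-a,0),\dots,\max(\pi'_a-a,0)\big).
\]
So \eqref{eq:sym} holds for our $W$. Let $\omega$ be the weight of $K$ formed by $(\lambda_1,\dots,\lambda_a\,|\,\lambda'_1-a,\dots,\lambda'_a-a)$ and its analogues for $\mu$ and $\nu$. Then
\[
g_{\mu,\nu}^{\lambda}=\dim Z,
\]
where $Z\subseteq\Sym^nW$ consists of the vectors of weight $\omega$ killed by all raising operators, even and odd.

There are $L=a^2+b^2+c^2$ odd raising operators. List them as $X_1,\dots,X_L$, one factor after another. Within a factor, list the $E_{i\bar\jmath}$ by decreasing $i$, and for equal $i$ by increasing $j$. The $X_t$ anticommute and have square zero, and the same is true of the $X_t^*$. Operators from different factors anticommute. Within a factor,
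\begin{equation}\label{eq:anti}
E_{i\bar\jmath}\,E_{p\bar q}^*+E_{p\bar q}^*\,E_{i\bar\jmath}=\delta_{jq}E_{ip}+\delta_{ip}E_{\bar q\bar\jmath}.
\end{equation}

Let $V_0$ be the weight space of $\Sym W$ of weight $\omega$. Let $V_t$ be the weight space whose weight is $\omega$ minus the weights of $X_1,\dots,X_t$. Suppose that $X_t=E_{i\bar\jmath}$ belongs to the first factor. On both $V_{t-1}$ and $V_t$ the operator $E_{ii}+E_{\bar\jmath\bar\jmath}$ is the scalar
\begin{equation}\label{eq:hook}
h_t=(\lambda_i-j+1)+(\lambda'_j-i)\ge1,
\end{equation}
the hook length of the box $(i,j)$ of $\lambda$. Define $h_t$ likewise for the other factors, and set
\[
G_t=h_t^{-1/2}X_t^*:\ V_{t-1}\to V_t,\qquad G=G_L\cdots G_1 .
\]
The next lemma is a unitary form of a familiar property of Kac's typical modules \cite{Kac}.

\begin{lemma}\label{lem:odd}
\begin{enumerate}
\item[(i)] Each $G_t$ has norm at most $1$.
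\item[(ii)] Each product $G_t\cdots G_1$ is isometric on $Z$.
\item[(iii)] If $v\in V_0$ is a highest weight vector for $K$, then $G^*Gv\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:anti} and \eqref{eq:hook}, $X_tX_t^*+X_t^*X_t=h_t$ on $V_{t-1}$. This gives (i).

The commutator of an even raising operator with $X_s^*$ is either $0$ or $\pm X_{s'}^*$ with $s'<s$. Hence the even raising operators commute with every product $X_t^*\cdots X_1^*$. Let $v\in Z$ and $v_t=X_t^*\cdots X_1^*v$. Then every $v_t$ is killed by the even raising operators. For $s<t$, the anticommutator of $X_t$ and $X_s^*$ is zero or an even raising operator, by \eqref{eq:anti}. So $X_tv_s=-X_s^*X_tv_{s-1}$, and by induction on $s$ we get $X_tv_{t-1}=0$. Consequently $\|v_t\|^2=h_t\|v_{t-1}\|^2$, which is (ii).

The product $X_1\cdots X_L$ transforms under $K$ by the top exterior power of the space of odd raising operators, which is a character. So it too commutes with the even raising operators. For $v$ as in (iii), these operators therefore kill $G^*Gv$. The odd ones kill it because $X_tX_1\cdots X_L=0$.
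\end{proof}

\subsection{Proof of Theorem~\ref{thm:frob}}

We record the steps $G_1,\dots,G_L$ with Kitaev's clock construction, and finish with an estimate in the style of the projection lemma of \cite{KKR}.

Add a register with basis states $|0\rangle,\dots,|L\rangle$, and let $\cV=\bigoplus_t V_t\otimes|t\rangle$. We write its elements as $\psi=(\psi_0,\dots,\psi_L)$. The subspace
\[
\cK=\{(v,\,G_1v,\,G_2G_1v,\,\dots,\,Gv)\;:\;v\in Z\}\subseteq\cV
\]
has dimension $g_{\mu,\nu}^{\lambda}$. Define $Q_1,\dots,Q_M$ as in Section~\ref{subsec:motions}. Define the $Q_\alpha$ for the weight $\omega$, now using the action of $K$ on both the $z_j$ and the $\vartheta_j$. Let $Q_0=\sum_tQ^{(t)}\otimes|t\rangle\langle t|$, where $Q^{(t)}$ projects onto the vectors having the weight of $V_t$.

These operators are admissible, by the formulas of Lemma~\ref{lem:avg}. Indeed, under the Jordan--Wigner transformation, $\vartheta_j$ and $\partial/\partial\vartheta_j$ are each an average of two Pauli strings with phases. The torus and the root subgroups act on the exterior algebra by products of $O(M)$ exponentials of Pauli strings. Finally, $|t\rangle\langle t'|$ is an average of two signed permutation matrices. In particular $H_0=\sum_{j=0}^M(1-Q_j)$ is admissible. It vanishes on $\cV$ and is at least $1$ on $\cV^\perp$.

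\medskip
\emph{Step 1: a quadratic form that detects $\cK$.} For $\psi\in\cV$ put
\[
\cE(\psi)=\sum_{\alpha\in\Phi^+}\|(1-Q_\alpha)\psi_0\|^2+\sum_{t=1}^Le_t,\qquad
e_t=\|\psi_{t-1}\|^2+\|\psi_t\|^2-2\re\langle\psi_t,G_t\psi_{t-1}\rangle .
\]
By Lemma~\ref{lem:odd}(ii), $\cE$ vanishes on $\cK$. By Lemma~\ref{lem:odd}(i), both $\|\psi_t-G_t\psi_{t-1}\|^2$ and $\|\psi_{t-1}-G_t^*\psi_t\|^2$ are at most $e_t$. Put $\sigma_1=\sum_\alpha\|(1-Q_\alpha)\psi_0\|$ and $\sigma_2=\sum_t\sqrt{e_t}$. Telescoping gives
\[
\|\psi_t-G_t\cdots G_1\psi_0\|\le\sigma_2,\qquad
\|\psi_0-G^*G\psi_0\|\le\|\psi_0-G^*\psi_L\|+\|\psi_L-G\psi_0\|\le2\sigma_2 .
\]
By Lemma~\ref{lem:gap}, there is a highest weight vector $v'\in V_0$ for $K$ with $\|\psi_0-v'\|\le\sigma_1$. By Lemma~\ref{lem:odd}(iii), $v=G^*Gv'$ lies in $Z$, and $\|\psi_0-v\|\le\sigma_1+2\sigma_2$. Thus $\|\psi_t-G_t\cdots G_1v\|\le3(\sigma_1+\sigma_2)$ for all $t$. Since $(\sigma_1+\sigma_2)^2\le(|\Phi^+|+L)\,\cE(\psi)$, we obtain
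\begin{equation}\label{eq:kappa}
\cE(\psi)\ge\kappa\|\psi\|^2\ \text{ on }\cV\cap\cK^\perp,\qquad \kappa=\frac1{9(L+1)(|\Phi^+|+L)} .
\end{equation}

\emph{Step 2: an admissible approximation of $\cE$.} The operator $X_t^*$ is a sum of at most $M$ terms $\pm z_j\,\partial/\partial\vartheta_l$ or $\pm\vartheta_l\,\partial/\partial z_j$. In a scalar product of two elements of $\Sym W$, the derivative $\partial/\partial z_j$ may be replaced by multiplication by $\bar z_j$, since both are adjoint to $z_j$. So in $\langle\psi_t,G_t\psi_{t-1}\rangle$ we may replace $G_t$ by a sum of at most $2M$ terms $x\otimes Y$. Here $x$ is $\re z_j/\sqrt{h_t}$ or $\im z_j/\sqrt{h_t}$, and $Y$ is $\vartheta_l$ or $\partial/\partial\vartheta_l$ times a power of $i$.

By \eqref{eq:hook}, every variable $z_j$ occurring in $X_t^*$ has degree at most $h_t$ in the elements of $V_{t-1}$. Multiplication by $|z_j|^2$ multiplies the norm of a monomial of degree $p$ in $z_j$ by $\sqrt{(p+1)(p+2)}$, and it keeps distinct monomials orthogonal. Hence
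\[
\|x^2\psi_{t-1}\|\le\frac{h_t+2}{h_t}\,\|\psi_{t-1}\|\le3\|\psi_{t-1}\|.
\]
Let $\varepsilon=\kappa/(96M)$, and replace each $x$ by $\sin(\varepsilon x)/\varepsilon$. This function is a combination of two motions, of total mass $1/\varepsilon$, and it differs from $x$ by at most $\varepsilon x^2$. The replacement changes $e_t$ by at most $12M\varepsilon\|\psi_{t-1}\|\|\psi_t\|$. The modified expression for $\cE$ is the quadratic form of an admissible self--adjoint operator $H_1$ on the whole space. Its mass $\Lambda_1$ is polynomial in $M$, and
\begin{equation}\label{eq:H1}
|\langle\psi,H_1\psi\rangle-\cE(\psi)|\le\frac\kappa8\,\|\psi\|^2\qquad\text{for }\psi\in\cV .
\end{equation}

\emph{Step 3: conclusion.} Let $H=JH_0+H_1$ with $J=1+\Lambda_1+4\Lambda_1^2/\kappa$. On $\cK$ we have $\langle f,Hf\rangle\le\frac\kappa8\|f\|^2$, by \eqref{eq:H1}. Write $f\in\cK^\perp$ as $\psi+\psi'$, with $\psi\in\cV\cap\cK^\perp$ and $\psi'\in\cV^\perp$. By \eqref{eq:kappa} and \eqref{eq:H1},
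\[
\langle f,Hf\rangle\ge\frac{7\kappa}8\|\psi\|^2-2\Lambda_1\|\psi\|\|\psi'\|+(J-\Lambda_1)\|\psi'\|^2\ge\frac\kappa2\|f\|^2,
\]
where we used $2\Lambda_1\|\psi\|\|\psi'\|\le\frac\kappa4\|\psi\|^2+\frac{4\Lambda_1^2}{\kappa}\|\psi'\|^2$. Proposition~\ref{prop:circuit} applies with $N=n$ and $\gamma=\kappa/4$. The mass of $H$ and $1/\gamma$ are polynomial in $M=4abc$, and $a,b,c\le n$. So the witness has $O(abc\log n)$ qubits. \qed

\section{On the complexity of the Kronecker coefficients and their relatives}\label{sec:complexity}

Several other structural constants of Geometric Complexity Theory come under the same bound.

\begin{corollary}
With all partitions and weights in binary, the following functions are in $\cc{\#BQP}$, and their positivity is in $\cc{QMA}$.
\begin{enumerate}
\item[(i)] The reduced Kronecker coefficients $\overline g_{\mu,\nu}^{\lambda}$.
\item[(ii)] The multiplicity of $V_\lambda(K)$ in $V_\pi(W)$, for an explicitly given representation $W$ of a compact connected group $K$.
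\item[(iii)] The multiplicity of $V_\lambda(\CC^a)$ in the plethysm $\Sym^d V_\pi(\CC^a)$, for $a=\ell(\lambda)$ and $d$ in unary.
\item[(iv)] The symmetric Kronecker coefficient, that is, the multiplicity of $V_\lambda(\Sg_n)$ in $\Sym^2V_\mu(\Sg_n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use the parsimonious reduction to \pb{Kron} in \cite[Section 5]{BOR}. For (ii), let $b=\ell(\pi)$. By Cauchy's formula, the multiplicity equals that of $V_\lambda(K)\otimes V_\pi(\CC^b)$ in $\Sym^{|\pi|}(W\otimes\CC^b)$, and Theorem~\ref{thm:groups} applies.

For the last two items, suppose that in the proof of Theorem~\ref{thm:groups} a group $\Sg_d$ permutes the coordinates of $W$ and preserves $\cK$. Add to \eqref{eq:H} the admissible operator $\sum_{i<j}(1-R_{(i\,j)})$. It is positive semidefinite and preserves $\cK$ and $\cK^\perp$. Its eigenvalues are integers, and its kernel is the space of $\Sg_d$--invariants. So Proposition~\ref{prop:circuit} applies to $\cK^{\Sg_d}$, with the same $\gamma$.

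For (iii), take $K=U(a)\times U(b)^d$, $W=(\CC^a\otimes\CC^b)^{\oplus d}$ and the weight $(\lambda,\pi,\dots,\pi)$. Then $\cK$ is the space of highest weight vectors of weight $\lambda$ in $V_\pi(\CC^a)^{\otimes d}$, and permuting the summands of $W$ permutes the tensor factors. For (iv), take $\nu=\mu$ and $c=b$ in \eqref{eq:sym}, and let $\Sg_2$ exchange the last two factors.
\end{proof}

We turn to hardness. Recall that $\cc{C_{\neq}P}$ is the class of the sets on which some $\cc{GapP}$ function is nonzero. By \cite{BI}, it contains \pb{ZeroKron}.

\begin{corollary}\label{cor:barrier}
The following statements hold for binary input, whether the partitions are given by their parts or by their Frobenius coordinates. Hardness refers to many--one reductions.
\begin{enumerate}
\item[(i)] If \pb{Kron} is not in $\cc{\#P}$, then $\cc{\#P}\ne\cc{\#BQP}$. If \pb{ZeroKron} is not in $\cc{NP}$, then $\cc{NP}\ne\cc{QMA}$.
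\item[(ii)] \pb{ZeroKron} is not $\cc{coNP}$--hard, unless $\cc{coNP}\subseteq\cc{QMA}$.
\item[(iii)] \pb{ZeroKron} is not $\cc{C_{\neq}P}$--hard, unless the polynomial hierarchy is contained in $\cc{BP}\cdot\cc{QMA}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Items (i) and (ii) follow at once from Theorems~\ref{thm:main} and~\ref{thm:frob}. By \cite{TO}, the polynomial hierarchy is contained in $\cc{BP}\cdot\cc{C_{=}P}$. Being closed under complement, it is also contained in $\cc{BP}\cdot\cc{C_{\neq}P}$. The hardness in (iii) would give $\cc{C_{\neq}P}\subseteq\cc{QMA}$.
\end{proof}

With respect to the bitlength, \pb{ZeroKron} is thus $\cc{NP}$--hard and lies in $\cc{QMA}\cap\cc{C_{\neq}P}$. Whether its quantum witnesses can be replaced by classical ones, as {\bf PH1} predicts, remains open.

\end{document}
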